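\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Om}{\Omega}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title{Homogenization and Nonexistence of Maximizers\\ for the First Positive Neumann Eigenvalue on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\Lambda_n(m)$ be the supremum of the first positive Neumann eigenvalue $\mu_2(\Om)$ over the open sets $\Om$ that occupy a fraction $m$ of the unit sphere $\Sn$, $n\ge2$. Geodesic balls are known not to be optimal when $m$ is close to $1$. We prove that for such $m$ no open set is optimal. We identify $\Lambda_n(m)$ with the maximum of an explicit one-dimensional variational problem, and show that every maximizing sequence homogenizes, along a subsequence, to an axially symmetric porous medium. Moreover,
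\[
 \Lambda_n(m)=n-\frac n{n-1}(1-m)+O\bigl((1-m)^2\bigr).
\]
This confirms the nonexistence suggested by Martinet on numerical grounds.

For every $m\in(0,1)$ we also prove that an open set whose center of mass is the origin satisfies
\[
 \mu_2(\Om)<\frac{n(n-1)}{n-m},
\]
and that this bound is best possible.
\end{abstract}

\section{Introduction}

Let $\Sn\subset\R^{n+1}$, $n\ge2$, be the unit sphere. Its measure is normalized so that $|\Sn|=1$, and integrals with no indicated domain are taken over $\Sn$. On a Lipschitz domain $\Om\subset\Sn$, the problem
\[
 \begin{cases}
  -\Delta u=\mu u&\text{in }\Om,\\
  \partial_\nu u=0&\text{on }\partial\Om
 \end{cases}
\]
has eigenvalues $0=\mu_1(\Om)<\mu_2(\Om)\le\cdots$. The formula
\[
 \mu_2(\Om)=\inf\left\{\frac{\int_\Om|\nabla u|^2}{\int_\Om u^2}:\ 0\ne u\in H^1(\Om),\ \int_\Om u=0\right\}
\]
defines $\mu_2$ for every nonempty open set. We study
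\[
 \Lambda_n(m)=\sup\{\mu_2(\Om):\ \Om\subset\Sn\text{ open},\ |\Om|=m\},\qquad 0<m<1.
\]

In Euclidean space the corresponding supremum is attained by balls, by the theorems of Szeg\H o \cite{Szego} and Weinberger \cite{Weinberger}. Ashbaugh--Benguria \cite{AB} proved that geodesic balls are optimal among subsets of a hemisphere, and Bucur--Martinet--Nahon \cite{BMN} weakened this inclusion hypothesis. Langford--Laugesen \cite[Conjecture~1.3]{LL} conjectured that geodesic balls are optimal on $\Sn$ with no restriction at all.

Among simply connected subdomains of $\mathbb S^2$ the conjecture holds for every area, by Provenzano--Savo \cite{PS}. In general it fails. Bucur--Laugesen--Martinet--Nahon \cite{BLMN} increased $\mu_2$ by cutting four small holes in a large cap of $\mathbb S^2$, and annular counterexamples appear in \cite{PS}. Hu--Liu--Wu--Zou \cite[Theorem~1.3]{HLWZ} then obtained simply connected counterexamples in every dimension $n\ge3$, by cutting $2n$ small ellipsoidal holes in a large cap. These constructions exclude the ball, but they give neither the value of $\Lambda_n(m)$ nor a replacement for the ball.

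The computations in \cite{BMN,Martinet} concern a relaxed problem on $\mathbb S^2$, in which $\one_\Om$ is replaced by a density in both integrals of the Rayleigh quotient. The computed optimizers take values strictly between $0$ and $1$. Martinet \cite{Martinet} was led by this to the following problem.

\smallskip
\noindent\textbf{Question.} Does homogenization also occur for actual domains, so that optimal domains fail to exist when the volume is large?

\smallskip
We answer this in every dimension. The limit objects are not the densities of \cite{BMN,Martinet}, because perforating a membrane reduces its mean conductivity by more than its mass. They are the following porous media. A \emph{composite} is a measurable pair $(h,L)$, where $h$ is a function on $\Sn$ and $L(x)$ is a symmetric endomorphism of $T_x\Sn$, such that for some $c>0$
\[
 0\le h\le1-c,\qquad L\ge cI,\qquad \tr L=1.
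\]
The function $h$ is the local proportion of holes, and $L$ records their shape. The \emph{volume} of the composite is $\int(1-h)$. We denote by $\mu_2(h,L)$ the first positive eigenvalue of the uniformly elliptic problem
\begin{equation}\label{eq:composite}
 -\dv(A\nabla u)=\mu(1-h)u\quad\text{on }\Sn,\qquad A=I-h\bigl(I-(1-h)L\bigr)^{-1}.
\end{equation}

Let $r$ be the distance from some pole. A composite is \emph{axially symmetric} if $h=h(r)$ and $L$ has the eigenvalue $l(r)$ on $\partial_r$ and $(1-l(r))/(n-1)$ on its orthogonal complement. The eigenvalues of $A$ are then
\[
 A_{\rm rad}=\frac{(1-h)(1-l)}{1-(1-h)l},\qquad
 A_{\rm ang}=\frac{(1-h)(n-2+l)}{n-1-(1-h)(1-l)}.
\]
Separation of variables gives
\begin{equation}\label{eq:one-dimensional}
 \mu_2(h,L)=\min\left\{
 \inf_{\int(1-h)g=0}\frac{\int A_{\rm rad}\,g'^2}{\int(1-h)g^2},\ \
 \inf_f\frac{\int A_{\rm rad}f'^2+(n-1)A_{\rm ang}f^2/\sin^2r}{\int(1-h)f^2}\right\},
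\end{equation}
where $f$ and $g$ are functions of $r$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is $m_n<1$ such that the following statements hold for $m_n<m<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every open set $\Om\subset\Sn$ with $|\Om|=m$ satisfies $\mu_2(\Om)<\Lambda_n(m)$.
\item The supremum is given by the one-dimensional problem
\begin{equation}\label{eq:main}
 \Lambda_n(m)=\max\bigl\{\mu_2(h,L):\ (h,L)\text{ axially symmetric of volume }m\bigr\},
\end{equation}
and this maximum is attained.
\item If $|\Om_j|=m$ and $\mu_2(\Om_j)\to\Lambda_n(m)$, then after rotations and along a subsequence,
\[
 \one_{\Om_j}\overset{*}{\rightharpoonup}1-h\quad\text{in }L^\infty(\Sn),
\]
where $(h,L)$ is a maximizer in \eqref{eq:main}, $h$ is nonconstant, and $h\le1/2$.
\end{enumerate}
Moreover, as $m\uparrow1$,
\begin{equation}\label{eq:expansion}
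 \Lambda_n(m)=n-\frac n{n-1}(1-m)+O\bigl((1-m)^2\bigr).
\end{equation}
\end{theorem}

The limit in (iii) is not an indicator function, so the perimeters of any maximizing sequence tend to infinity. For a geodesic ball $B$ of volume $m$, the small-hole expansion \cite[Lemmas~4.1 and~4.3]{HLWZ} gives $\mu_2(B)=n-\frac{n(n+1)}{n-1}(1-m)+o(1-m)$. Thus, starting from the whole sphere, the ball loses $n+1$ times as much as is necessary. A constant density in the sense of \cite{BMN,Martinet} has eigenvalue $n$, so \eqref{eq:expansion} also shows that the density relaxation strictly overestimates $\Lambda_n(m)$ for large $m$.

\begin{corollary}\label{cor:simply-connected}
Let $n\ge3$ and $m_n<m<1$. The supremum of $\mu_2$ over smooth simply connected domains of volume $m$ equals $\Lambda_n(m)$ and is not attained.
\end{corollary}

When the center of mass is at the origin, the sharp bound has a closed form for all volumes.

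\begin{theorem}\label{thm:centered}
Let $n\ge2$ and $0<m<1$. If $\Om\subset\Sn$ is open, $|\Om|=m$, and $\int_\Om x=0$, then
\begin{equation}\label{eq:centered}
 \mu_2(\Om)<\mu_*(m):=\frac{n(n-1)}{n-m}.
\end{equation}
The constant is best possible, even among smooth domains with $\Om=-\Om$. The centering hypothesis cannot be dropped at any volume: $\Lambda_n(m)>\mu_*(m)$.
\end{theorem}

We do not compute $m_n$, and we do not solve \eqref{eq:main} in closed form or prove that its maximizer is unique. Whether \eqref{eq:main} holds for all $m$ is not decided here.

Several of our tools come from the theory of composite materials; see \cite{Milton}. The formula for $A$ is the equality case of the trace bound of Murat--Tartar and Lurie--Cherkaev. It is realized by the coated spheres of Hashin--Shtrikman \cite{HS} and the coated ellipsoids of Tartar \cite{Tartar}. Our upper bounds start from the Hashin--Shtrikman variational principle, used as in Kohn--Milton \cite{KM}. Those results describe infinitely fine mixtures in flat space. Here we need a comparison with no error term for a fixed set on a curved space. We obtain it with trial maps modeled on the parametrization of a convex surface by its support function. Their terms of highest order cancel, and what remains is a negative multiple of a squared $H^{-1}$ distance. The choice of a pole for trial profiles that themselves depend on the pole is in the spirit of \cite{PS}.

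Section~\ref{sec:composites} approximates composites by smooth domains. Section~\ref{sec:centered} proves Theorem~\ref{thm:centered} and \eqref{eq:expansion}. Section~\ref{sec:axial} constructs a family of axially symmetric composites. Section~\ref{sec:comparison} compares open sets with this family and proves Theorem~\ref{thm:main}.

\section{Composites as limits of smooth domains}\label{sec:composites}

The first lemma is the construction of \cite{HS,Tartar}. We include its short proof.

\begin{lemma}\label{lem:cell}
Let $0<h<1$, let $L$ be a positive definite symmetric $n\times n$ matrix of trace one, and define $A$ by \eqref{eq:composite}. There are concentric ellipsoids $\Sigma_0\Subset\Sigma\subset\R^n$, with volume ratio $h$, such that
\begin{equation}\label{eq:cell}
 \int_{\Sigma\setminus\Sigma_0}|\nabla u|^2\,dy\ge\int_\Sigma(2A\xi\cdot\nabla u-A\xi\cdot\xi)\,dy,
 \qquad u\in H^1(\Sigma),\ \xi\in\R^n.
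\end{equation}
If $(h,L)$ ranges over a compact set, the pairs $(\Sigma_0,\Sigma)$ can be taken from a compact family.
\end{lemma}

\begin{proof}
Assume $L=\operatorname{diag}(l_i)$. For $c$ in the closed simplex $\{c_i\ge0,\ \sum c_i=1\}$, put
\[
 \vartheta(t)=\prod_i(1+c_it)^{-1/2},\qquad
 I_i(t)=\int_0^t\frac{c_i\vartheta(t')}{2(1+c_it')}\,dt',
\]
and define $t_*$ by $\vartheta(t_*)=h$. Since $\sum I_i=1-\vartheta$, the map $c\mapsto(I_i(t_*)/(1-h))_i$ is a continuous self-map of the simplex. Its $i$th coordinate vanishes exactly when $c_i=0$. It preserves every face and is therefore onto. Hence there is an interior point $c$ with $I_i(t_*)=(1-h)l_i$. The compactness assertion also follows.

Let $\Sigma_t=\{\sum y_i^2/(c_i^{-1}+t)<1\}$ and $\Sigma=\Sigma_{t_*}$. Define $t(y)$ by $y\in\partial\Sigma_{t(y)}$. The function $y_i(1-I_i(t(y)))$ is a classical ellipsoidal harmonic; see, for instance, the proof of \cite[Lemma~4.3]{HLWZ}. On $\partial\Sigma_t$ one has $y_i\partial_\nu t=2(c_i^{-1}+t)\nu_i$, so its normal derivative there is $(1-I_i(t)-\vartheta(t))\nu_i$. Consequently
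\[
 u_\xi(y)=\sum_i\xi_iy_i\frac{1-I_i(t(y))}{1-I_i(t_*)}
\]
is harmonic in the shell, has zero normal derivative on $\partial\Sigma_0$, and satisfies $u_\xi=\xi\cdot y$ and $\partial_\nu u_\xi=A\xi\cdot\nu$ on $\partial\Sigma$. Integrating $|\nabla u|^2\ge2\nabla u\cdot\nabla u_\xi-|\nabla u_\xi|^2$ over the shell and applying the divergence theorem gives \eqref{eq:cell}.
\end{proof}

\begin{proposition}\label{prop:realization}
Let $(h,L)$ be a composite of volume $m\in(0,1)$. There are smooth domains $\Om_j$, each the complement of finitely many disjoint smoothly embedded closed balls, such that
\[
 |\Om_j|=m,\qquad\liminf_{j\to\infty}\mu_2(\Om_j)\ge\mu_2(h,L).
\]
In particular, $\mu_2(h,L)\le\Lambda_n(m)$. If $h$ is constant and $L=I/n$, one may take $\Om_j=-\Om_j$.
\end{proposition}

\begin{proof}
The eigenvalue of \eqref{eq:composite} is continuous under almost everywhere convergence of coefficients with uniform positive upper and lower bounds. By approximation, we may therefore assume that $h$ and $L$ are continuous and $0<h<1$.

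Fix a large $j$. For each $x$, take the ellipsoids of Lemma~\ref{lem:cell} for $(h(x)+1/j,L(x))$ in $T_x\Sn$. We call the images under $\exp_x$ of their small dilates a cell and its core. The cells have bounded eccentricity. Vitali's theorem gives finitely many disjoint closed cells, of diameter at most $d_j$, that cover all but a set of measure $d_j$. If $d_j\to0$ fast enough, the total volume of the cores exceeds $1-m$ and tends to $1-m$. Shrink the cores by a common factor, which tends to $1$, so that their total volume is $1-m$. Let $\Om_j$ be the complement of the closed shrunken cores. Then $\one_{\Om_j}\overset*\rightharpoonup1-h$.

Let $u_j$ be an $L^2$-normalized eigenfunction for $\mu_2(\Om_j)$. Pass to a subsequence realizing the lower limit, which we may assume is finite. The rescaled shells form a compact family. Subtracting the mean on each shell, extending, and restoring the mean, we extend $u_j$ to a bounded sequence in $H^1(\Sn)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a function $u$ with $\int(1-h)u=0$ and $\int(1-h)u^2=1$.

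Let $\xi$ be a continuous vector field. Apply \eqref{eq:cell} in each cell with the value of $\xi$ at its center, and sum. The exponential charts have distortion tending to zero, so
\[
 \liminf_j\int_{\Om_j}|\nabla u_j|^2\ge\int(2A\xi\cdot\nabla u-A\xi\cdot\xi).
\]
As $\xi\to\nabla u$ in $L^2$, the right side tends to $\int A\nabla u\cdot\nabla u\ge\mu_2(h,L)$. For the last assertion, choose the cells in an open hemisphere and add their antipodal images.
\end{proof}

\section{The sharp bound for centered domains}\label{sec:centered}

From now on, $\Om$ is an open set of volume $m$, and we write
\[
 \phi=1-m,\qquad H=1-\one_\Om,\qquad\lambda_0=\frac n{n-1}.
\]
The letter $x$ also denotes the inclusion $\Sn\to\R^{n+1}$. A colon denotes the Hilbert--Schmidt product. For $V\in H^1(\Sn;\R^{n+1})$ with mean value $\overline V$ on $\Om$, put $\Var V=\int_\Om|V-\overline V|^2$. For every bounded $\R^{n+1}$-valued one-form $\eta$, the inequality $H|dV-\eta|^2\ge0$ gives
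\begin{equation}\label{eq:HS}
 \mu_2(\Om)\Var V\le\int_\Om|dV|^2\le\int|dV|^2-\int H\bigl(2\eta:dV-|\eta|^2\bigr).
\end{equation}
We shall also use
\begin{equation}\label{eq:variance}
 \Var(U+v)\ge\Var U+2\int_\Om(U-\overline U)\cdot v.
\end{equation}
If $\psi\in H^2(\Sn)$, the differential of the map $\nabla\psi+\psi x$ is tangential and equals $\nabla^2\psi+\psi I$. Bochner's formula $\int|\nabla^2\psi|^2=\int(\Delta\psi)^2-(n-1)\int|\nabla\psi|^2$ yields
\begin{equation}\label{eq:bochner}
 \begin{aligned}
 \int|\nabla^2\psi+\psi I|^2
 &=\int(\Delta\psi+n\psi)^2+(n-1)\int\bigl(|\nabla\psi|^2-n\psi^2\bigr)\\
 &=\int(\Delta\psi+\psi)^2-(n-1)\int\bigl(|\nabla\psi|^2-\psi^2\bigr).
 \end{aligned}
\end{equation}

\subsection{The upper bound and its sharpness}

\begin{proposition}\label{prop:centroid}
Let $z=m^{-1}\int_\Om x$. If $|z|^2<1/3$, then
\begin{equation}\label{eq:centroid}
 \mu_2(\Om)\le\frac{\mu_*(m)+4(n+1)|z|^2}{1-3|z|^2}.
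\end{equation}
If $z=0$, the inequality is strict.
\end{proposition}

\begin{proof}
Put $\lambda=n/(n-m)$. Then $\mu_*=(n-1)\lambda$, $\lambda\le2$, and $\lambda\phi\le1$. Decompose
\[
 H=\phi-(n+1)m\,z\cdot x+\widetilde H,
\]
where $\widetilde H$ contains only spherical harmonics of degree at least two. We have $\int\widetilde H^2=m\phi-(n+1)m^2|z|^2$. This is positive, since $H$ is not an affine function. Solve $\Delta\psi+n\psi=\lambda\widetilde H$ in the same class of harmonics, and put
\[
 v=\nabla\psi+\psi x,\qquad E=\int\bigl(|\nabla\psi|^2-n\psi^2\bigr)=-\lambda\int H\psi>0.
\]
For $V=x+v$ we have $dx:dV=n+\lambda\widetilde H$. By \eqref{eq:bochner},
\[
 \int|dV|^2=n+\lambda^2\int\widetilde H^2+(n-1)E.
\]
Using $\eta=\lambda\,dx$ in \eqref{eq:HS}, we obtain
\begin{equation}\label{eq:centered-energy}
 \begin{aligned}
 \int_\Om|dV|^2&\le n-2n\lambda\phi+n\lambda^2\phi-\lambda^2\int\widetilde H^2+(n-1)E\\
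 &=\mu_*\left(m+\frac E\lambda\right)+(n+1)\lambda^2m^2|z|^2.
 \end{aligned}
\end{equation}
Since $\int_\Om x\cdot v=\int_\Om\psi=E/\lambda$, inequality \eqref{eq:variance} gives
\[
 \Var V\ge m(1-|z|^2)+\frac{2E}\lambda-2z\cdot\int_\Om v.
\]
If $z=0$, it follows that $\mu_2(\Om)\le\mu_*(m+E/\lambda)/(m+2E/\lambda)<\mu_*$.

In general $\int v=(n+1)\int\psi x=0$. Also $\int|v|^2\le2E$, because $\int|\nabla\psi|^2\ge2(n+1)\int\psi^2$. Hence
\[
 2\left|z\cdot\int_\Om v\right|\le2|z|\sqrt{2m\phi E}\le\frac E\lambda+2m|z|^2.
\]
Thus $\Var V\ge m(1-3|z|^2)+E/\lambda$, which together with \eqref{eq:centered-energy} proves \eqref{eq:centroid}.
\end{proof}

Given a pole $p\in\Sn$, we write
\[
 s=p\cdot x,\qquad Y=(n+1)s^2-1,\qquad\pi_1(x)=x-sp,\qquad\pi_2(x)=sp.
\]

\begin{proof}[Proof of Theorem~\ref{thm:centered} and of \eqref{eq:expansion}]
Inequality \eqref{eq:centered} is contained in Proposition~\ref{prop:centroid}. For $L=I/n$ one has $A=\mathsf a(1-h)I$, where $\mathsf a(\theta)=(n-1)\theta/(n-\theta)$. The constant composite $(\phi,I/n)$ therefore has eigenvalue $n\mathsf a(m)/m=\mu_*$, and Proposition~\ref{prop:realization} proves sharpness. Every open set has $|z|\le\phi/m$. Hence $\mu_*\le\Lambda_n(m)\le\mu_*+O(\phi^2)$, which gives \eqref{eq:expansion}.

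It remains to show that $\Lambda_n(m)>\mu_*$. For a fixed $\gamma\in\R$ and small $\tau$, take
\[
 1-h=m+\tau s+\gamma\tau^2Y,\qquad L=I/n.
\]
The eigenvalue $\mu_*$ splits into analytic branches $\nu_1$ and $\nu_2$, of multiplicities $n$ and $1$, with eigenfunctions issuing from $\pi_1$ and $\pi_2$. Assemble these eigenfunctions into a map $U=x+\tau v+O(\tau^2)$, with $v$ orthogonal to linear maps. The forcing term in the equation for $v$ lies in the span of the maps $p$ and $sx$. This span is invariant under $\Delta$ and orthogonal to linear maps. Thus $\nu_i=\mu_*+O(\tau^2)$ and $v=c_0p+c_1sx$. The condition $\int(1-h)U=0$ gives $m(n+1)c_0=-(mc_1+1)$.

With $\lambda=n/(n-m)$, we have $n\mathsf a(m)=m\mu_*$, $n\mathsf a'(m)=\lambda\mu_*$, and $n\mathsf a''(m)=2\lambda^2\mu_*/n$. Therefore, up to $O(\tau^3)$,
\begin{align*}
 m\bigl(n\nu_1+\nu_2-(n+1)\mu_*\bigr)
 &=(n+1)\int\bigl(\mathsf a(1-h)\,|dU|^2-\mu_*(1-h)|U|^2\bigr)\\
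 &=\mu_*\tau^2\left[mc_1^2+2(\lambda-1)c_1+\frac{\lambda^2}n+m(n+1)c_0^2\right]\\
 &=\mu_*\tau^2\left[m\Bigl(c_1+\frac\lambda n\Bigr)^2+\frac\lambda n+m(n+1)c_0^2\right].
\end{align*}
The bracket is positive and independent of $\gamma$. The coefficient of $\tau^2$ in $\nu_2$ is an affine function of $\gamma$ with slope
\[
 \frac{n+1}m\int Y\bigl(\mathsf a'(m)(1-s^2)-\mu_*s^2\bigr)<0.
\]
We can thus choose $\gamma$ so that $\nu_1=\nu_2+O(\tau^3)$. Then $\mu_2(h,L)>\mu_*$ for small $\tau\ne0$, and Proposition~\ref{prop:realization} applies.
\end{proof}

\subsection{Isotropy of the holes of a nearly optimal set}

Since $\mu_*(m)>n-\lambda_0\phi$, only sets satisfying
\begin{equation}\label{eq:competitive}
 \mu_2(\Om)\ge n-\lambda_0\phi
\end{equation}
matter in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:isotropy}
If \eqref{eq:competitive} holds, then $\int HY=o(\phi)$ as $\phi\to0$, uniformly in $\Om$ and $p$.
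\end{lemma}

\begin{proof}
Solve $\Delta\psi=H-\phi$. The embedding $H^1\subset L^{2n/(n-1)}$ gives $\int|\nabla\psi|^2\le C\phi^{1+1/n}=o(\phi)$. For $|\tau|\le1$, put
\[
 V=x+\tau\bigl((n+1)sp-x\bigr)+\lambda_0\nabla\psi.
\]
Linear functions have eigenvalue $n$, and $|d\nabla\psi|^2=|\nabla^2\psi|^2+|\nabla\psi|^2$. Bochner's formula therefore gives
\[
 \int\bigl(|dV|^2-n|V|^2\bigr)\le\lambda_0^2\int(\Delta\psi)^2\le\lambda_0^2\phi.
\]
Furthermore,
\[
 dx:dV=n-\tau Y+\lambda_0(H-\phi),\qquad
 \int H|V|^2\le\phi+2\tau\int HY+C\tau^2\phi+o(\phi),
\]
and $|\overline V|^2=o(\phi)$. Apply \eqref{eq:HS} with $\eta=\lambda_0\,dx$, and use $\Var V=\int|V|^2-\int H|V|^2-m|\overline V|^2$. Since $(n-1)\lambda_0^2-2n\lambda_0+n=-\lambda_0$, we find
\[
 (\mu_2(\Om)-n)\Var V\le-\lambda_0\phi+2(n+\lambda_0)\tau\int HY+C\tau^2\phi+o(\phi).
\]
As $\Var V\le1+C\tau^2+o(1)$, hypothesis \eqref{eq:competitive} implies $\tau\int HY\ge-C\tau^2\phi-o(\phi)$. Taking small $\tau$ of either sign proves the lemma.
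\end{proof}

\section{Axially symmetric composites}\label{sec:axial}

Given an axially symmetric hole density, we now choose the shape of the holes so that it is adapted to the eigenfunctions. Fix a pole $p$ and write
\[
 x=(x',s)=(\sin r\,\omega,\cos r),\qquad\omega\in\mathbb S^{n-1}.
\]
Apart from the symbol $x'$, a prime denotes $d/dr$. A dot denotes $d/ds$. We consider measurable functions $h=h(s)$ and numbers $t$ with
\begin{equation}\label{eq:parameters}
 0\le h\le\eps,\qquad\int h=\phi,\qquad|t|\le\eps^2.
\end{equation}
The number $\eps\le1/2$ is chosen small depending on $n$, and then $\phi$ is taken small depending on $n$ and $\eps$. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $n$. The notation $o(1)$ refers to $\phi\to0$ with $\eps$ fixed, uniformly in all other data.

\subsection{A nonlinear eigenvalue problem}

Call a map \emph{equivariant} if it commutes with the orthogonal transformations fixing $p$. Such a map has the form $U=(F(s)x',G(s))$. Put
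\[
 \|U\|_*=\|F\|_\infty+\|(1-s^2)\dot F\|_\infty+\|G\|_\infty+\|\dot G\|_\infty.
\]
This norm controls the Lipschitz norm of $U$.

\begin{lemma}\label{lem:linear}
Let $K=k\,dx+(k_1x',k_2)\otimes ds$ and $J=(j_1x',j_2)$, where the five coefficients are functions of $s$ bounded by $\Gamma$. Suppose that the right side of
\begin{equation}\label{eq:linear}
 \int(dv:d\Phi-nv\cdot\Phi)=\int(K:d\Phi+J\cdot\Phi),\qquad\Phi\in H^1(\Sn;\R^{n+1}),
\end{equation}
vanishes for $\Phi=\pi_1,\pi_2$. Then \eqref{eq:linear} has a unique solution orthogonal to all linear maps. It is equivariant, and
\[
 \|v\|_{H^1}\le C(\|K\|_{L^2}+\|J\|_{L^2}),\qquad\|v\|_*\le C\Gamma.
\]
\end{lemma}

\begin{proof}
By averaging over the stabilizer of $p$, the right side vanishes on all linear maps. The Fredholm alternative gives existence, uniqueness and the first estimate. Uniqueness gives equivariance.

For the second estimate we use the following fact. Suppose $\gamma>0$ and
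\begin{equation}\label{eq:hardy}
 \frac d{ds}\bigl((1-s^2)^\gamma y\bigr)=(1-s^2)^{\gamma-1}j,
\end{equation}
with $(1-s^2)^\gamma y$ vanishing at $s=\pm1$. Integration from the nearer endpoint gives $\|y\|_\infty\le C_\gamma\|j\|_\infty$. In each use below, the endpoint conditions are part of the weak formulation.

Solve $\Delta\psi=k-\int k$. By \eqref{eq:hardy} with $\gamma=n/2$, both $\dot\psi$ and $(1-s^2)\ddot\psi=\Delta\psi+ns\dot\psi$ are $O(\Gamma)$. Hence $\nabla\psi=\dot\psi\,(-sx',1-s^2)$ satisfies $\|\nabla\psi\|_*\le C\Gamma$. As $\R^{n+1}$-valued distributions,
\[
 \Delta(\nabla\psi)=\nabla k+(n-2)\nabla\psi-2(\Delta\psi)x,\qquad\dv(k\,dx)=\nabla k-nkx.
\]
Subtracting $\nabla\psi$ from $v$ and changing $J$, we are reduced to a solution $v=(Fx',G)$ with $k=0$ and $\|v\|_{H^1}\le C\Gamma$.

Elliptic regularity gives $\|G\|_\infty\le C\Gamma$. The function $y=\dot G-k_2$ satisfies \eqref{eq:hardy} with $\gamma=n/2$ and $j=-nG-j_2$. Testing with maps $(\varphi(s)x',0)$ shows that $y=\dot F-k_1$ satisfies \eqref{eq:hardy} with $\gamma=n/2+1$ and $j=sk_1-j_1$. Thus $\dot F$ and $\dot G$ are $O(\Gamma)$, and the $L^2$ bound then controls $F$.
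\end{proof}

Let $U=(Fx',G)$ with $\|U-x\|_*$ small. Define $\sigma>0$, and an angle $\beta$ close to $r$, by
\[
 \partial_rU=\sigma T,\qquad T=(\cos\beta\,\omega,-\sin\beta),\qquad N=(\sin\beta\,\omega,\cos\beta).
\]
For tangent vectors $\xi\perp\partial_r$ we have $dU(\xi)=F\xi$. Since
\[
 \sigma\sin(\beta-r)=\sin r\,\bigl(s\dot G-sF+(1-s^2)\dot F\bigr),
\]
we have
\begin{equation}\label{eq:angle}
 |\sigma-1|\le C\|U-x\|_*,\qquad|\beta-r|\le C\|U-x\|_*\sin r.
\end{equation}
Let $e:T_x\Sn\to\R^{n+1}$ be the isometric embedding with $e(\partial_r)=T$ and $e(\xi)=\xi$ for $\xi\perp\partial_r$. Set
\begin{equation}\label{eq:eta}
 \lambda=\frac{\sigma+(n-1)F}{n-1+h},\qquad\eta=\lambda e.
\end{equation}
The map $e$ is the polar factor of $dU$, and the numerator of $\lambda$ is the sum of the singular values of $dU$. Thus $\eta$ is a smooth pointwise function of $(dU,h)$ near $(dx,0)$.

\begin{proposition}\label{prop:existence}
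For each $(h,t)$ as in \eqref{eq:parameters}, there are an equivariant map $U$ and numbers $\nu_1,\nu_2$ such that, with $M=\nu_1\pi_1+\nu_2\pi_2$,
\begin{equation}\label{eq:state}
 \int(dU-h\eta):d\Phi=\int(1-h)MU\cdot\Phi,\qquad\Phi\in H^1(\Sn;\R^{n+1}).
\end{equation}
They satisfy
\begin{equation}\label{eq:state-bounds}
 \|U-x\|_*\le C\eps,\qquad\|U-x-t\pi_2\|_{H^1}\le C\sqrt\phi,\qquad|\nu_i-n|\le C\phi.
\end{equation}
The triple $(U,\nu_1,\nu_2)\in H^1\times\R^2$ depends continuously on $(h,t)\in L^2\times\R$, and is unchanged when $p$ is replaced by $-p$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of equivariant $v$, orthogonal to linear maps, with $\|v\|_*\le C_1\eps$. It is closed in $H^1$. For $v\in\mathcal B$, put $U=x+t\pi_2+v$ and define $\nu_i$ by
\begin{equation}\label{eq:nu}
 (\nu_i-n)\int(1-h)U\cdot\pi_i=\int h\,(nU\cdot\pi_i-\eta:d\pi_i).
\end{equation}
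Then $\nu_i=n+O(\phi)$. We have
\[
 e=dx+\left(\frac{\cos r-\cos\beta}{\sin^2r}\,x',\ \frac{\sin\beta-\sin r}{\sin r}\right)\otimes ds.
\]
By \eqref{eq:angle}, the data $K=h\eta$ and $J=((1-h)M-n)U$ have the form required in Lemma~\ref{lem:linear}, with $\Gamma\le C\eps$. Here $C$ does not depend on $C_1$, provided $C_1\eps$ is small. Equation \eqref{eq:nu} is the solvability condition.

Let $\mathcal Tv$ be the resulting solution of \eqref{eq:linear}. For a suitable $C_1$ and small $\eps$, the map $\mathcal T$ sends $\mathcal B$ into itself. The quantities $\nu_i\in\R$ and $K,J\in L^2$ are Lipschitz functions of $v\in H^1$ with constant $C\eps$. Hence $\mathcal T$ is a contraction for the $H^1$ metric. Its fixed point solves \eqref{eq:state}, and $\|v\|_{H^1}\le C\|h\|_{L^2}\le C\sqrt\phi$. The last assertions follow from uniqueness of the fixed point and the continuous dependence of $\mathcal T$ on $(h,t)$.
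\end{proof}

\subsection{Regularity and eigenvalue splitting}

Although $h$ is only measurable, $\eta$ turns out to be Lipschitz. Put
\begin{equation}\label{eq:abbreviations}
 \begin{gathered}
 \rho=\sigma-h\lambda,\qquad X=U\cdot T,\qquad P=U\cdot N,\\
 a=\frac{\cos\beta-\cos r}{\sin r},\qquad b_0=\beta'-1,\qquad b_1=\frac{\sin\beta}{\sin r}-1.
 \end{gathered}
\end{equation}
The definition of $\lambda$ is equivalent to
\begin{equation}\label{eq:lambda}
 \lambda=F+\frac\rho{n-1}.
\end{equation}

\begin{lemma}\label{lem:ode}
The functions $\rho,F,\beta,\lambda$ are locally Lipschitz on $(0,\pi)$, and
\begin{gather}
 \rho\beta'+(n-1)(F-h\lambda)(1+b_1)=(1-h)MU\cdot N,\label{eq:normal}\\
 \lambda'=(\rho+F)a-\frac{1-h}{n-1}MU\cdot T.\label{eq:lambda-prime}
\end{gather}
Moreover,
\begin{equation}\label{eq:ode-bounds}
 \begin{gathered}
 |a|+|X|\le C\eps\sin r,\qquad|\rho'|+|F'|\le\frac{C\eps}{\sin r},\\
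 |b_0|+|b_1|+|\lambda-\lambda_0|+|P-1|+|a'|+|X'|+|\lambda'|+|P'|\le C\eps.
 \end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The form $dU-h\eta$ sends $\partial_r$ to $\rho T$, and sends $\xi\perp\partial_r$ to $(F-h\lambda)\xi$. Thus \eqref{eq:state} reads
\[
 (\rho T)'+(n-1)\cot r\,\rho T-(n-1)\frac{F-h\lambda}{\sin r}(\omega,0)=-(1-h)MU.
\]
It follows that $\rho T$ is locally Lipschitz. Since $\rho=1+O(\eps)$, so are $\rho$ and $\beta$. Now $T'=-\beta'N$ and $(\omega,0)=\cos\beta\,T+\sin\beta\,N$. The $N$-component of the equation is \eqref{eq:normal}. The $T$-component, and the identity $(F\sin r)'=\sigma\cos\beta$, give
\[
 \frac{\rho'}{n-1}=\frac{(F-h\lambda)\cos\beta-\rho\cos r}{\sin r}-\frac{1-h}{n-1}MU\cdot T,
 \qquad F'=\frac{(\rho+h\lambda)\cos\beta-F\cos r}{\sin r}.
\]
Their sum is \eqref{eq:lambda-prime}.

By \eqref{eq:angle} and \eqref{eq:state-bounds}, the functions $a$, $X=F\sin r\cos\beta-G\sin\beta$ and $MU\cdot T$ are $O(\eps\sin r)$. Likewise $b_1$, $\lambda-\lambda_0$ and $P-1$ are $O(\eps)$. The equations above then bound $b_0,\rho',F',\lambda'$. The remaining estimates follow from
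\begin{equation}\label{eq:derivatives}
 a'+a\cot r=1-(1+b_0)(1+b_1),\qquad X'=\sigma-\beta'P,\qquad P'=\beta'X.\qedhere
\end{equation}
\end{proof}

Let $\lambda^t,\beta^t,\eta^t$ be the quantities associated with the map $x+t\pi_2$ and $h=0$. By \eqref{eq:state-bounds}, the differences $U-x-t\pi_2$, $\lambda-\lambda^t$ and $\beta-\beta^t$ are $O(\sqrt\phi)$ in $L^2$. They are uniformly Lipschitz by Lemma~\ref{lem:ode}. Consequently,
\begin{equation}\label{eq:uniform}
 \|U-x-t\pi_2\|_\infty+\|\lambda-\lambda^t\|_\infty+\|\beta-\beta^t\|_\infty=o(1).
\end{equation}

\begin{lemma}\label{lem:splitting}
Suppose that $\int hY=o(\phi)$. For small $\phi$, one has $\nu_2>\nu_1$ when $t=\eps^2$, and $\nu_2<\nu_1$ when $t=-\eps^2$.
\end{lemma}

\begin{proof}
Put $q=1-s^2$ and $\sigma^t=(s^2+(1+t)^2q)^{1/2}$. Then $\lambda^t=1+\sigma^t/(n-1)$, and
\[
 \eta^t:d\pi_1=\lambda^t\left(n-1+\frac{s^2}{\sigma^t}\right),\qquad
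 \eta^t:d\pi_2=\lambda^t\frac{(1+t)q}{\sigma^t}.
\]
Substituting \eqref{eq:uniform} into \eqref{eq:nu}, we obtain
\begin{align*}
 \frac{\nu_2-\nu_1}{n+1}
 &=\int h\left[Y+\frac{\lambda^t}n\left(n-1+\frac{s^2-nq}{\sigma^t}\right)\right]+o(\phi)\\
 &=\int h\left[\lambda_0Y+\frac{n+1}n\,tq^2+O(t^2)\right]+o(\phi).
\end{align*}
The hypothesis gives $\int hq=\frac n{n+1}\phi+o(\phi)$. By the Cauchy--Schwarz inequality, $\int hq^2\ge\phi/4$ for small $\phi$. The assertion follows.
\end{proof}

When the two eigenvalues coincide, $U$ consists of first eigenfunctions of a composite.

\begin{lemma}\label{lem:balanced}
Suppose that $\nu_1=\nu_2=\mu$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an axially symmetric composite $(h,L)$ with $\mu_2(h,L)=\mu$.
\item For small $\phi$, the function $w=\mu|U|^2-(n-1)\lambda^2$ has a Lipschitz gradient and satisfies
\[
 \Delta w=2n\lambda_0(1+\lambda_0)h+O(\eps^2).
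\]
In particular, $\Delta w>0$ almost everywhere on $\{h=\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ have the eigenvalue $\sigma/\lambda$ on $\partial_r$ and $F/\lambda$ on its complement. Put $L=(I-Q)/(1-h)$. By \eqref{eq:eta}, $\tr L=1$ and $L=I/n+O(\eps)$. The conductivity is $A=I-hQ^{-1}$, so $dU\circ A=dU-h\eta$. By \eqref{eq:state}, the components of $U$ are $n+1$ linearly independent eigenfunctions of \eqref{eq:composite}, with eigenvalue $\mu=n+O(\eps)$. Since $A=I+O(\eps)$ and $h\le\eps$, the min--max principle shows that only $n+1$ positive eigenvalues lie below $2n+1$. Hence $\mu$ is the first.

(b) We have $(|U|^2)'=2(\rho+h\lambda)X$. In combination with \eqref{eq:lambda-prime}, the terms containing $h$ cancel:
\[
 \tfrac12w'=\mu(\rho+\lambda)X-(n-1)\lambda(\rho+F)a.
\]
By \eqref{eq:ode-bounds}, $w'$ is Lipschitz and vanishes at the poles, so $\nabla w$ is Lipschitz. The same bounds give
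\begin{equation}\label{eq:laplace-w}
 \tfrac12\Delta w=n(1+\lambda_0)\dv(X\partial_r)-2n\dv(a\partial_r)+O(\eps^2).
\end{equation}
Put $b=b_0+(n-1)b_1$. The identities $\cos^2\beta+\sin^2\beta=1$ and $F\sin r=X\cos\beta+P\sin\beta$ give
\[
 a\cot r=-b_1+O(\eps^2),\qquad X\cot r=F-P(1+b_1)+O(\eps^2).
\]
Together with \eqref{eq:derivatives} and \eqref{eq:eta}, these imply
\[
 \dv(a\partial_r)=-b+O(\eps^2),\qquad
 \dv(X\partial_r)=(n-1+h)\lambda-P(n+b)+O(\eps^2).
\]
Since $|t|\le\eps^2$, estimates \eqref{eq:state-bounds} and \eqref{eq:uniform} show that $\mu-n$, $\lambda-\lambda_0$ and $P-1$ are $O(\eps^2)$ for small $\phi$. By \eqref{eq:normal} and \eqref{eq:lambda},
\[
 b=(1-h)\bigl(\mu P-(n-1)\lambda\bigr)+O(\eps^2)=O(\eps^2).
\]
Thus $\dv(a\partial_r)=O(\eps^2)$ and $\dv(X\partial_r)=\lambda_0h+O(\eps^2)$. Substitute these into \eqref{eq:laplace-w}.
\end{proof}

\section{Comparison with composites and nonexistence}\label{sec:comparison}

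We keep the conventions of Section~\ref{sec:axial}, and write $\|\cdot\|_{-1}$ for the norm dual to $H^1(\Sn)$.

\subsection{The corrector}

The next lemma is the central estimate. The individual terms of $\mathcal J$ have size $\|\delta\|_{L^2}^2$, which may be arbitrarily large compared with $\|\delta\|_{-1}^2$. No error of that size can be tolerated.

\begin{lemma}\label{lem:corrector}
Suppose that $\nu_1=\nu_2=\mu$. For every $\delta\in L^2(\Sn)$ with $\int\delta=0$, there is $v\in H^1(\Sn;\R^{n+1})$ such that $\|v\|_{L^2}\le C\|\delta\|_{-1}$ and
\[
 \mathcal J:=\int\Bigl(|dv|^2-2\delta\,(\eta:dv-\mu U\cdot v)+\lambda^2\delta^2\Bigr)\le-c\|\delta\|_{-1}^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The trial map.}
Since $1$ is not an eigenvalue of $-\Delta$, we can solve
\[
 \Delta\psi+\psi=\zeta:=\lambda\delta,\qquad\psi\in H^2(\Sn).
\]
Both $\lambda$ and $1/\lambda$ are uniformly Lipschitz, so $\|\psi\|_{H^1}$ is comparable to $\|\delta\|_{-1}$. Put
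\[
 v=e(\nabla\psi)+\psi N.
\]
Let $\alpha=a\partial_r$. Let $B$ be the symmetric tensor with the eigenvalue $b_0$ on $\partial_r$ and $b_1$ on its complement. For tangent vector fields $Z,W$, the definitions of $e$ and $N$ give
\begin{align*}
 \partial_ZN&=e(Z+BZ),\\
 \partial_Z(e(W))&=e\bigl(\nabla_ZW+\langle\alpha,W\rangle Z-\langle Z,W\rangle\alpha\bigr)-\langle Z+BZ,W\rangle N.
\end{align*}
These are checked by taking each of $Z,W$ to be radial or angular. In particular $e$ and $N$ are Lipschitz on $\Sn$, so $v\in H^1$. Moreover,
\[
 dv(Z)=e\bigl((\nabla^2\psi+\psi I+R)Z\bigr)-\langle BZ,\nabla\psi\rangle N,
\]
where
\[
 RZ=\langle\alpha,\nabla\psi\rangle Z-\langle Z,\nabla\psi\rangle\alpha+\psi BZ.
\]
Next, $(\mu/\lambda)U\cdot v=\langle\alpha_1,\nabla\psi\rangle+(n-1+\kappa)\psi$, where
\[
 \alpha_1=\frac\mu\lambda X\partial_r,\qquad\kappa=\frac\mu\lambda P-(n-1).
\]
By \eqref{eq:ode-bounds}, the Lipschitz norms of $\alpha$, $\alpha_1$ and $\kappa$ are $O(\eps)$, and $|B|\le C\eps$. We have
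\[
 e:dv-\frac\mu\lambda U\cdot v=\zeta+\tr R-\langle\alpha_1,\nabla\psi\rangle-\kappa\psi.
\]
It follows that
\begin{equation}\label{eq:J}
 \begin{aligned}
 \mathcal J={}&\int\bigl(|\nabla^2\psi+\psi I|^2-\zeta^2\bigr)+2\int(\nabla^2\psi-\Delta\psi\,I):R\\
 &+2\int\zeta\bigl(\langle\alpha_1,\nabla\psi\rangle+\kappa\psi\bigr)+O(\eps^2)\|\psi\|_{H^1}^2.
 \end{aligned}
\end{equation}

\emph{Step 2: Removing the second derivatives.}
We claim that the second and third integrals in \eqref{eq:J} are $O(\eps)\|\psi\|_{H^1}^2$. With $S=(\tr B)I-B$,
\[
 (\nabla^2\psi-\Delta\psi\,I):R=-(n-2)\Delta\psi\,\langle\alpha,\nabla\psi\rangle-\nabla^2\psi(\alpha,\nabla\psi)-\psi\,\nabla^2\psi:S.
\]
For any Lipschitz vector field $Z$, integration by parts gives
\begin{align*}
 \int\nabla^2\psi(Z,\nabla\psi)&=-\frac12\int|\nabla\psi|^2\dv Z,\\
 \int\Delta\psi\,\langle Z,\nabla\psi\rangle&=\frac12\int|\nabla\psi|^2\dv Z-\int\langle\nabla_{\nabla\psi}Z,\nabla\psi\rangle.
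\end{align*}
These identities control all terms containing $\alpha$ or $\alpha_1$. One integration by parts controls $\int\kappa\psi\Delta\psi$.

The tensor $S$ need not be continuous, but its divergence is bounded. Its radial eigenvalue is $(n-1)b_1$ and its angular eigenvalue is $b_0+(n-2)b_1$. Hence
\[
 \dv S=(n-1)\bigl(b_1'+(b_1-b_0)\cot r\bigr)\partial_r=(n-1)\beta'\alpha.
\]
This holds across the poles in the sense of distributions, since $S$ is bounded and $n\ge2$. Therefore
\[
 \int\psi\,\nabla^2\psi:S=-\int S(\nabla\psi,\nabla\psi)-\int\psi\,\langle\dv S,\nabla\psi\rangle=O(\eps)\|\psi\|_{H^1}^2,
\]
and the claim follows.

\emph{Step 3: The sign.}
By the second identity in \eqref{eq:bochner},
\[
 \mathcal J=-(n-1)\int\bigl(|\nabla\psi|^2-\psi^2\bigr)+O(\eps)\|\psi\|_{H^1}^2.
\]
The mean of $\psi$ is $\int(\lambda-\lambda_0)\delta=O(\eps)\|\delta\|_{-1}$. The first positive eigenvalue of $\Sn$ is at least $2$, so
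\[
 \int\bigl(|\nabla\psi|^2-\psi^2\bigr)\ge\frac13\|\psi\|_{H^1}^2-\frac43\left(\int\psi\right)^2.
\]
For small $\eps$ this proves the lemma.
\end{proof}

\subsection{Spreading the holes}

An axial average of $H$ need not be bounded by $\eps$. We spread out its excess by partial balayage; see \cite{GR}.

\begin{lemma}\label{lem:balayage}
Let $g=g(s)$ satisfy $0\le g\le1$ and $\int g=\phi<\eps/2$. There is an axially symmetric $u\ge0$, belonging to $W^{2,q}$ for all $q<\infty$, such that $h=g+\Delta u$ satisfies
\[
 0\le h\le\eps,\qquad\int h=\phi,\qquad h=\eps\ \text{ a.e.\ on }D=\{u>0\}.
\]
Moreover, $|D|\le\phi/\eps$ and $\int u=o(\phi)$. The map $g\mapsto h$ does not increase $L^1$ distances.
\end{lemma}

\begin{proof}
Minimize $\int\bigl(\frac12|\nabla u|^2+(\eps-g)u\bigr)$ over $u\ge0$ in $H^1$. Since $\int(\eps-g)>0$, the functional is coercive and has a unique minimizer, which is therefore axially symmetric. The $W^{2,q}$ regularity of this obstacle problem is standard \cite[Chapter~IV]{KS}. The variational inequality gives $h\le\eps$, with equality on $D$. Also $\Delta u=0$, and hence $h=g$, almost everywhere off $D$. In particular $h\ge0$ and $\eps|D|\le\phi$.

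Solve $\Delta\chi=\one_D-|D|$ with $\int\chi=0$. Then $\|\chi\|_\infty\le C|D|^{1/n}$, and
\[
 (1-|D|)\int u=\int\chi\,\Delta u\le2\phi\|\chi\|_\infty=o(\phi).
\]

Finally, consider two data $g_1,g_2$. On $\{u_1>u_2\}$ we have $h_1=\eps\ge h_2$, and the integral of $\Delta(u_1-u_2)$ over this set is nonpositive. Thus the integral of $|h_1-h_2|$ over this set is at most that of $|g_1-g_2|$. The same holds on $\{u_2>u_1\}$. On $\{u_1=u_2\}$ we have $h_1-h_2=g_1-g_2$ almost everywhere.
\end{proof}

\subsection{The comparison}

\begin{proposition}\label{prop:comparison}
Let $\phi$ be sufficiently small, and let $\Om$ be an open set of volume $1-\phi$ satisfying \eqref{eq:competitive}. There is an axially symmetric composite $(h,L)$ of the same volume, given by Lemma~\ref{lem:balanced}, such that $h\le\eps$ and
\begin{equation}\label{eq:comparison}
 \mu_2(\Om)+c\,\|\one_\Om-(1-h)\|_{-1}^2\le\mu_2(h,L).
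\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of the axis.}
For $p\in\Sn$, let $H_p$ be the average of $H$ over the orthogonal transformations fixing $p$. Let $h_p=H_p+\Delta u_p$ be given by Lemma~\ref{lem:balayage}. For $|t|\le\eps^2$, let $U_{p,t}$, $\nu_1$, $\nu_2$ be given by Proposition~\ref{prop:existence} for $(h_p,t)$. These objects are even in $p$. They are continuous in $(p,t)$, because rotations act continuously on $L^2$ and because of the continuity statements in those two results. Therefore
\[
 \Xi([p],t)=\left(\pi_1\int_\Om U_{p,t},\ \nu_2-\nu_1\right)\in p^\perp\oplus\R
\]
is a continuous section of a vector bundle of rank $n+1$ over $\mathbb{RP}^n\times[-\eps^2,\eps^2]$.

By Lemmas~\ref{lem:isotropy} and~\ref{lem:balayage},
\[
 \int h_pY=\int HY+\int u_p\Delta Y=o(\phi).
\]
Lemma~\ref{lem:splitting} shows that on the boundary of the base, the last component of $\Xi$ has the sign of $t$. Fix $p_0\in\Sn$. The linear homotopy from $\Xi$ to the section $(p_0-(p_0\cdot p)p,\ t)$ then has no zeros on the boundary. The latter section has exactly one zero, at $([p_0],0)$, and it is transversal. By invariance of the intersection number modulo $2$, the section $\Xi$ has a zero.

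Fix such a zero and drop the indices $p,t$ from $h$, $u$ and $U$. Write $\mu=\nu_1=\nu_2$. Lemma~\ref{lem:balanced} gives a composite with $\mu_2(h,L)=\mu$. Put $\delta=H-h$. It has mean zero, and its axial average is $-\Delta u$. It is nonzero, because $h\le1/2$ and $H=1$ on a set of positive measure. Let $v$ be given by Lemma~\ref{lem:corrector}, and set $V=U+v$.

\emph{Step 2: The variance.}
Testing \eqref{eq:state} with constants gives $\int(1-h)U=0$. By the choice of $p$, only the axial component of $\int_\Om U$ can be nonzero, and it equals
\[
 -\int\delta G=-\int\nabla u\cdot\nabla G.
\]
Averaging does not increase $\|\cdot\|_{-1}$, so $\|\nabla u\|_{L^2}\le C\|\delta\|_{-1}$. Also $\nabla G$ is bounded and $\nabla u=0$ off $D$. Hence
\[
 |\overline U|\le C|D|^{1/2}\|\delta\|_{-1}=o(1)\|\delta\|_{-1}.
\]
By \eqref{eq:variance} and the $L^2$ bound on $v$,
\begin{equation}\label{eq:final-variance}
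 \Var V\ge\int_\Om\bigl(|U|^2+2U\cdot v\bigr)-o(1)\|\delta\|_{-1}^2.
\end{equation}

\emph{Step 3: The energy.}
Apply \eqref{eq:HS} with the form $\eta$ of \eqref{eq:eta}. It satisfies $|\eta|^2=n\lambda^2$ and $\eta:dU=(n-1+h)\lambda^2$. Write $H=h+\delta$ and use \eqref{eq:state} with $\Phi=U+2v$. With $w$ as in Lemma~\ref{lem:balanced}, this gives
\begin{align*}
 \int_\Om|dV|^2-\mu\int_\Om\bigl(|U|^2+2U\cdot v\bigr)
 \le{}&\int\bigl(|dv|^2-2\delta(\eta:dv-\mu U\cdot v)\bigr)\\
 &+\int\lambda^2\bigl(h(1-h)+(1-2h)\delta\bigr)+\int\delta w.
\end{align*}
Since $H^2=H$, we have $h(1-h)+(1-2h)\delta=\delta^2$. The right side is therefore $\mathcal J+\int\delta w$. The function $w$ is axially symmetric, and $h=\eps$ where $u>0$. Lemma~\ref{lem:balanced}(b) gives
\[
 \int\delta w=-\int w\,\Delta u=-\int u\,\Delta w\le0.
\]
Combining this with \eqref{eq:final-variance} and Lemma~\ref{lem:corrector}, we obtain for small $\phi$
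\[
 (\mu_2(\Om)-\mu)\Var V\le-c\|\delta\|_{-1}^2<0.
\]
As $0\le\Var V\le C$, inequality \eqref{eq:comparison} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m_n$ so that Proposition~\ref{prop:comparison} applies for $m>m_n$. The expansion \eqref{eq:expansion} was proved in Section~\ref{sec:centered}.

If $\Om$ violates \eqref{eq:competitive}, then $\mu_2(\Om)<\mu_*(m)\le\Lambda_n(m)$. Otherwise, Propositions~\ref{prop:comparison} and~\ref{prop:realization} give $\mu_2(\Om)<\mu_2(h,L)\le\Lambda_n(m)$. This proves (i).

Let $\Om_j$ be a maximizing sequence. It satisfies \eqref{eq:competitive} for large $j$. Let $(h_j,L_j)$ be the composites from Proposition~\ref{prop:comparison}, and rotate so that they have a common pole. Since $\mu_2(h_j,L_j)\le\Lambda_n(m)$, inequality \eqref{eq:comparison} gives
\begin{equation}\label{eq:limit}
 \mu_2(h_j,L_j)\to\Lambda_n(m),\qquad\|\one_{\Om_j}-(1-h_j)\|_{-1}\to0.
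\end{equation}
By \eqref{eq:state-bounds} and Lemma~\ref{lem:ode}, we can pass to a subsequence along which $h_j$ and $dU_j$ converge weakly-$*$, the functions $U_j,\lambda_j,\beta_j$ converge uniformly, and $\rho_j,F_j$ converge locally uniformly on $(0,\pi)$. The relations
\[
 \partial_rU=(\rho+h\lambda)T,\qquad\lambda=F+\frac\rho{n-1},
\]
and equation \eqref{eq:state} are affine in $(h,dU)$. They therefore pass to the limit, with $M=\Lambda_n(m)I$. The bounds $h\le\eps$ and $\|U-x\|_*\le C\eps$ also persist. The proof of Lemma~\ref{lem:balanced}(a) now gives an axially symmetric composite $(h,L)$ of volume $m$ with $\mu_2(h,L)=\Lambda_n(m)$. Together with Proposition~\ref{prop:realization}, this proves (ii).

By \eqref{eq:limit}, $\one_{\Om_j}\overset*\rightharpoonup1-h$. If $h$ were constant, the centers of mass of $\Om_j$ would tend to zero. Then \eqref{eq:centroid} would give $\Lambda_n(m)\le\mu_*(m)$, contrary to Theorem~\ref{thm:centered}. This proves (iii).
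\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simply-connected}]
Apply Proposition~\ref{prop:realization} to a maximizer in \eqref{eq:main}. For $n\ge3$ the resulting domains are simply connected, by the Seifert--van Kampen theorem. The supremum is not attained, by Theorem~\ref{thm:main}(i).
\end{proof}

\end{document}
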